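\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\Large\bf Sharp Asymptotics for the Selection of\\[3pt] Marginally Stable Patterns at a Boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A boundary that is incompatible with the wavenumber of a striped phase adds or removes stripes until the wavenumber nearby reaches the edge of the compatible band. Daniels, Eskin, Fahrendholz, and Scheel proved this along space-time parabolas, without a rate in time, for linear phase diffusion with a sinusoidal flux and affine data. We bound the distance to the marginal wavenumber by $C(1/x+x/\sqrt t)$ at every point of space-time. The bound holds for quasilinear phase diffusion, every smooth periodic flux, and all Lipschitz data with mean slope outside the band, and it settles their question on the limits of averaged slopes. When the marginal phase is unique, we show that the bound and the resulting rate $t^{-1/4}$ are optimal, and that snapping converges to an explicit, universal, time-periodic boundary layer. For linear diffusion we obtain three-term expansions of phase and wavenumber.
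\end{abstract}

\section{Introduction}
Stripes in an extended system can be stable for a whole interval of wavenumbers, so stability alone does not tell us which wavenumber will be seen. A boundary narrows the choice. We ask how a pattern with an incompatible wavenumber adjusts to a boundary: which wavenumber it approaches, how fast, and through what motion.

\medskip\textbf{Displacement-strain relations.}
For stationary stripes on a half line, the wavenumber $k$ is tied to the phase $\varphi$ at the boundary, often by a relation $k=g(\varphi)$ with $g$ periodic \cite{MS}. The Swift-Hohenberg equation with a parameter jump is an example, with $g$ sinusoidal to leading order \cite{SW}. The compatible wavenumbers fill the band
\[
[k_-,k_+]=[\min g,\max g].
\]
Stable and unstable equilibria meet at the extrema of $g$, so the edges $k_\pm$ are marginally stable. We fix a phase $\varphi_-$ with $g(\varphi_-)=k_-$.

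\medskip\textbf{The phase-diffusion approximation.}
Slow modulations of stripes are modeled by a diffusion equation for the phase, with a diffusivity that depends on the local wavenumber $\partial_x\varphi$ \cite{CN}. Following \cite{MS}, we use the displacement-strain relation as a boundary condition,
\begin{equation}\label{PD}
\begin{cases}
\partial_t\varphi=d(\partial_x\varphi)\,\partial_{xx}\varphi,& t,x>0,\\
\partial_x\varphi(t,0)=g(\varphi(t,0)),& t>0,\\
\varphi(0,x)=\varphi_0(x),& x>0.
\end{cases}
\end{equation}
Throughout, $d>0$ and $g$ are smooth, $g$ is $2\pi$-periodic, and $\varphi_0$ is real valued and Lipschitz. A solution is continuous for $t,x\ge0$, smooth for $t>0$, $x\geq0$, and has bounded slope. Global existence is classical \cite{L}: the maximum principle confines the slope to any closed interval that contains $[k_-,k_+]$ and the values of $\varphi_0'$, and there the equation is uniformly parabolic.

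\medskip\textbf{Selection of marginal states.}
Take $d\equiv1$ and $\varphi_0=\alpha x+\beta$ with $\alpha<k_-$. Pauthier and Scheel \cite{PS} showed that $-\varphi(t,0)$ is of order $\sqrt t$. They also constructed heteroclinic orbits that model a single \emph{snapping event}, in which the phase at the boundary drops by $2\pi$. For $g=1+\mu\sin$, Daniels, Eskin, Fahrendholz, and Scheel \cite{DEFS} used subsolutions with staircase boundary values to prove that
\begin{equation}\label{e:old}
\big|\partial_x\varphi(t,\sqrt{\eps t})-k_-\big|\lesssim\sqrt\eps\qquad\text{for } t>T(\eps),
\end{equation}
with $T(\eps)$ unspecified. They left open whether the averaged slopes
\[
k_L(t)=\frac{\varphi(t,L)-\varphi(t,0)}{L}
\]
over intervals of fixed length satisfy
\begin{equation}\label{e:open}
\liminf_{t\to\infty}k_L(t)=k_-,\qquad \lim_{L\to\infty}\limsup_{t\to\infty}k_L(t)=k_-.
\end{equation}

Two other works are close to ours. Feldman and Huang \cite{FH} homogenized the heat equation with a flux that oscillates in the unknown, and found a pinning law governed by the extrema of the flux. Their theorem describes the same selection on large scales, as convergence of the rescaled phase without a rate. Goh, Beekie, Matthias, Nunley, and Scheel \cite{G} treated time-periodic snapping in slowly growing domains by formal matched asymptotics. The constant $\zeta(1/2)$, the outer profile, and the time scale of the slow passage that appear below were first found formally in that setting.

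\medskip\textbf{Main results: uniform selection of marginally stable slopes.}
We work under either of two hypotheses on the initial condition:
\begin{itemize}
\item[(A)] there is $M\geq0$ with $\varphi_0(x')-\varphi_0(x)\le k_-(x'-x)+M$ for all $x'\ge x\ge0$;
\item[(B)] the mean slope $\alpha=\lim_{x\to\infty}\varphi_0(x)/x$ exists, and $a:=k_--\alpha>0$.
\end{itemize}
The substitution $\varphi\mapsto-\varphi$ gives the corresponding results at $k_+$. If instead $\varphi_0-\alpha x$ is bounded for some $\alpha\in[k_-,k_+]$, the solution stays between two equilibria of slope $\alpha$.

\begin{theorem}\label{t:1}
Assume (A) or (B). Then there is a constant $C$ such that the following hold.
\begin{enumerate}
\item For all $t,x>0$,
\[
|\partial_x\varphi(t,x)-k_-|\le C\Big(\frac1x+\frac{x}{\sqrt t}\Big).
\]
\item For all $t\ge1$ and $0\le x\le t^{1/4}$,
\[
\frac1t\int_t^{2t}|\partial_x\varphi(s,x)-k_-|\rmd s\le Ct^{-1/4}.
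\]
\item For every $L>0$,
\[
\liminf_{t\to\infty}k_L(t)=k_-,\qquad \limsup_{t\to\infty}k_L(t)\le k_-+\frac{M_1}{L},
\]
where $M_1=M+4\pi$ under (A) and $M_1=2\pi$ under (B).
\end{enumerate}
\end{theorem}
Part (i) contains \eqref{e:old}, with $T(\eps)=\eps^{-2}$. Part (iii) proves \eqref{e:open}.

\medskip\textbf{Main results: a universal boundary layer.}
The two terms in (i) balance at $x\sim t^{1/4}$. On this scale the wavenumber has a limit. Define
\begin{equation}\label{e:Z}
Z(\sigma,\xi)=2\sqrt\pi\sum_{j=0}^\infty\bigg(\frac{\rme^{-\xi^2/(4(\sigma+j))}}{\sqrt{\sigma+j}}-\frac1{\sqrt{j+1}}\bigg),\qquad 0<\sigma\le1,\quad \xi\ge0,
\end{equation}
and extend $Z$ with period $1$ in $\sigma$. On the boundary, $Z(\sigma,0)=2\sqrt\pi\,(\zeta(\frac12,\sigma)-\zeta(\frac12))$ in terms of the Hurwitz zeta function. This trace is positive for $0<\sigma<1$ and vanishes at $\sigma=1$.

\begin{theorem}\label{t:2}
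Assume (B).
\begin{enumerate}
\item The phase $\varphi(t,0)$ eventually decreases strictly to $-\infty$. For large $n$, define the snapping times $\tau_n$ by $\varphi(\tau_n,0)=\varphi_--2\pi n$. The waiting times $T_n=\tau_n-\tau_{n-1}$ are eventually nondecreasing, and
\[
\tau_n\sim An^2,\qquad T_n\sim2An,
\]
where $A>0$ depends only on $d$, $k_-$, and $\alpha$. For $d\equiv1$, $A=\pi^3/a^2$.
\end{enumerate}
Suppose also that $\varphi_-$ is the only global minimum point of $g$ modulo $2\pi$, and set $\ell_n=\sqrt{d(k_-)T_n}$.
\begin{enumerate}\setcounter{enumi}{1}
\item Locally uniformly in $(\sigma,\xi)\in\R\times(0,\infty)$,
\[
\ell_n\big(\partial_x\varphi(\tau_n+\sigma T_n,\ell_n\xi)-k_-\big)\to Z(\sigma,\xi).
\]
Moreover, $\varphi(\tau_n+\sigma T_n,0)+2\pi n\to\varphi_-$ for $-1<\sigma\le0$.
\item At the boundary,
\[
\frac1{T_n}\int_{\tau_{n-1}}^{\tau_n}\partial_x\varphi(t,0)\rmd t=k_-+\frac{2\sqrt\pi\,|\zeta(\frac12)|+\rmo(1)}{\ell_n}.
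\]
\end{enumerate}
\end{theorem}
Since $\ell_n$ is of order $\tau_n^{1/4}$, part (iii) shows that the rate in Theorem~\ref{t:1}(ii) is attained. Both terms in Theorem~\ref{t:1}(i) are also sharp, because $\sup_\sigma Z$ is of order $1/\xi$ as $\xi\to0$ and $Z\sim-2\pi\xi$ as $\xi\to\infty$.

\medskip\textbf{Main results: expansions.}
For linear diffusion we can go further. Write
\[
H_p(z)=\int_0^1\frac{z}{\sqrt{4\pi s^3}}\,\rme^{-z^2/(4s)}(1-s)^{-p}\rmd s,
\]
so that $t^{-p}H_p(x/\sqrt t)$ solves the heat equation with boundary value $t^{-p}$ and initial value zero.

\begin{theorem}\label{t:3}
Let $d\equiv1$ and let $\varphi_0-\alpha x$ be bounded, with $a=k_--\alpha>0$. Suppose that $\varphi_-$ is the only global minimum point of $g$ modulo $2\pi$, and that $b=g''(\varphi_-)/2>0$. Set
\[
\kappa_1=\frac{\sqrt{2a}\,|\zeta(\frac12)|}{\pi^{1/4}},\qquad
\kappa_2=\frac{(a/2)^{3/4}}{16\,\pi^{11/8}}\sqrt{\frac{\zeta(\frac32)}{b}}.
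\]
Then, as $t\to\infty$,
\begin{equation}\label{e:phase}
\varphi(t,0)=-\frac{2a}{\sqrt\pi}\,t^{1/2}-\frac{\Gamma(\frac34)}{\Gamma(\frac54)}\kappa_1t^{1/4}+\frac{\Gamma(\frac58)}{\Gamma(\frac98)}\kappa_2t^{1/8}\log t+\rmO(t^{1/8}),
\end{equation}
and, uniformly in $x=z\sqrt t\ge t^{3/8}$,
\begin{equation}\label{e:slope}
\partial_x\varphi(t,x)=k_--a\erf\Big(\frac z2\Big)+\kappa_1H_{1/4}(z)\,t^{-1/4}-\kappa_2H_{3/8}(z)\,t^{-3/8}\log t+\rmO(t^{-3/8}).
\end{equation}
\end{theorem}
The model of \cite{DEFS} satisfies the hypotheses of all three theorems, with $k_-=1-\mu$ and $b=\mu/2$.

\medskip\textbf{Outline.}
Our proofs compare the solution with equilibria and with its own time translates, and count crossings. We set up these tools in \S\ref{s:2}. We prove Theorem~\ref{t:1} in \S\ref{s:3}, Theorem~\ref{t:2} in \S\ref{s:4}, and Theorem~\ref{t:3} in \S\ref{s:5}. Remaining questions are collected in \S\ref{s:6}.

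\section{Comparison principles and sign changes}\label{s:2}
\textbf{Normalization.}
Set $u=\varphi_-+k_-x-\varphi$, $u_0=u(0,\cdot)$, and $y(t)=u(t,0)$. With
\[
f(y)=g(\varphi_--y)-k_-,\qquad B(p)=\int_0^pd(k_--r)\rmd r,
\]
equation \eqref{PD} becomes
\begin{equation}\label{e:u}
\partial_tu=\partial_xq,\qquad q=B(\partial_xu),\qquad \partial_xu(t,0)=-f(y(t)).
\end{equation}
Here $f\ge0$ is periodic and vanishes on $2\pi\Z$, and $\partial_xu=k_--\partial_x\varphi$. The problem is invariant under time shifts and under $u\mapsto u+2\pi$. Its equilibria are
\[
e_\beta(x)=\beta-f(\beta)x,\qquad\beta\in\R.
\]
They are nonincreasing in $x$, and constant when $\beta\in2\pi\Z$.

Slopes are bounded, so $0<d_0\le B'\le d_1$ on the relevant range. Constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$, and $\rmO$, depend only on $d$, $g$, and $\varphi_0$ unless indicated otherwise. Averaging \eqref{e:u} over $[x,x+\sqrt h]$ gives
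\begin{equation}\label{e:holder}
|u(t+h,x)-u(t,x)|\le C\sqrt h.
\end{equation}
The slope $p=\partial_xu$ solves the uniformly parabolic equation $\partial_tp=\partial_x(B'(p)\partial_xp)$. We use two standard interior estimates for it \cite[Chs.~IV and VI]{L}. First, a local bound on $p$ gives local bounds on all its derivatives. Second, Moser's inequality
\begin{equation}\label{e:moser}
|p(t,x)|\le\frac{C}{r^3}\int_{t-r^2}^t\int_{x-r}^{x+r}|p|
\end{equation}
holds for cylinders contained in $\{t,x>0\}$.

\medskip\textbf{Sign changes.}
The next two lemmas are versions of Sturm's principle; see \cite{M,An}, and \cite{PS} for its use with nonlinear fluxes. We give the classical argument by nodal domains in the form that we need.

\begin{lemma}\label{l:path}
Let $w$ be the difference of two solutions of \eqref{e:u}. If $w(t_1,x_1)\ne0$, then $(t_1,x_1)$ is joined to $\{t=0\}$ by a path in $[0,t_1]\times[0,\infty)$ on which $w\neq0$. In particular, ordered initial conditions give ordered solutions.
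\end{lemma}
\begin{proof}
We have $\partial_tw=\partial_x(m\,\partial_xw)$ with $d_0\le m(t,x)\le d_1$, and $|\partial_xw|\le\|f'\|_\infty|w|$ at $x=0$. Let $\Omega$ be the component of $\{w\ne0\}$ in $[0,t_1]\times[0,\infty)$ that contains $(t_1,x_1)$. It is relatively open, hence path connected. The function $v=w\chi_\Omega$ is continuous, locally Lipschitz for $t>0$, and $\partial_xv$ is bounded. Testing the equation with $v\rme^{-x}$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_0^\infty v^2\rme^{-x}\le Cv(t,0)^2+\int_0^\infty\big(d_1|v\,\partial_xv|-d_0|\partial_xv|^2\big)\rme^{-x}\le C\int_0^\infty v^2\rme^{-x}.
\]
The last step uses $v(t,0)^2=\int_0^\infty(v^2-2v\,\partial_xv)\rme^{-x}$ and Young's inequality. If $\Omega$ missed $\{t=0\}$, Gronwall's lemma would give $v\equiv0$, a contradiction.
\end{proof}

We use two kinds of regions $D$, each bounded by $\{x=0\}$ and an oriented curve $\gamma$. For the \emph{quadrant} $D=\{t,x\ge0\}$, the curve is $\{t=0\}$, oriented by increasing $x$. For the \emph{parabolic region} $D=\{t\ge t_0,\ 0\le x\le\sqrt t\}$, with $t_0>0$, the curve runs along $\{t=t_0\}$ from $x=0$ to $x=\sqrt{t_0}$ and then follows $x=\sqrt t$.

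\begin{lemma}\label{l:cross}
Let $w$ be the difference of two solutions. Suppose that no negative value of $w$ is followed by a positive value along $\gamma$. If $(t,0),(t',x)\in D$, $t\le t'$, and $w(t,0)<0$, then $w(t',x)\le0$.
\end{lemma}
\begin{proof}
Suppose that $w(t',x)>0$. Follow the paths of Lemma~\ref{l:path} from $(t,0)$ and $(t',x)$ until they first meet $\gamma$, at points $X$ and $X'$. Since $w(X)<0<w(X')$, the point $X'$ precedes $X$ on $\gamma$. Hence $(t,0)$, $X'$, $X$, $(t',x)$ lie in this cyclic order on the boundary of the part of $D$ with times at most $t'$. Both paths lie in that part, so they intersect by the Jordan curve theorem. This is impossible, since $w$ has opposite signs on them.
\end{proof}

\medskip\textbf{A supersolution for the slope.}
\begin{lemma}\label{l:upper}
Every solution satisfies $\partial_xu(t,x)\le Cx/\sqrt t$.
\end{lemma}
\begin{proof}
The flux $q$ is bounded, solves $\partial_tq=B'(\partial_xu)\partial_{xx}q$, and is nonpositive at $x=0$. The function $\bar q=\|q\|_\infty\erf\big(x/\sqrt{4d_0(t-\delta)}\big)$ is concave in $x$ and solves $\partial_t\bar q=d_0\partial_{xx}\bar q$. It is therefore a supersolution for $t>\delta>0$, and $q\le\bar q$. Now let $\delta\to0$.
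\end{proof}

\section{From ordering to slope estimates --- proof of Theorem~\ref{t:1}}\label{s:3}
Lemma~\ref{l:upper} bounds the slope on one side. For the other side, it suffices to know that $u$ never lies far below its boundary value.

\begin{proposition}\label{p:slope}
Suppose that, for some $t_1\ge1$ and $M_1$,
\begin{equation}\label{e:order}
u(t,x)\ge y(t)-M_1\qquad\text{for } t\ge t_1,\quad 0\le x\le\sqrt t.
\end{equation}
Then (i)--(iii) of Theorem~\ref{t:1} hold with this $M_1$.
\end{proposition}
\begin{proof}
Write $|\partial_xu|=2(\partial_xu)_+-\partial_xu$. Lemma~\ref{l:upper} and \eqref{e:order} give
\begin{equation}\label{e:L1}
\int_0^X|\partial_xu(t,x)|\rmd x\le M_1+\frac{CX^2}{\sqrt t}\qquad\text{for } t\ge t_1,\quad X\le\sqrt t.
\end{equation}
If $t\ge2t_1$ and $x\le\sqrt t/4$, insert this into \eqref{e:moser} with $r=x/2$ to obtain (i). For all other $(t,x)$, the quantity $1/x+x/\sqrt t$ is bounded below, and (i) holds because the slope is bounded.

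Next, integrating \eqref{e:u} gives
\begin{equation}\label{e:balance}
\int_t^{t+h}\big(q(s,x)-q(s,0)\big)\rmd s=\int_0^x\big(u(t+h,r)-u(t,r)\big)\rmd r.
\end{equation}
Suppose that $t\geq t_1$ and $h>0$ satisfy
\begin{equation}\label{e:window}
|u(t+h,x)-u(t,x)|\lesssim h/\sqrt t\qquad\text{for } 0\le x\le t^{1/4}.
\end{equation}
By \eqref{e:balance}, the time average $h^{-1}\int_t^{t+h}q(s,x)\rmd s$ varies by $\rmO(t^{-1/4})$ as $x$ ranges over $[0,t^{1/4}]$. Its mean over this range is $\rmO(t^{-1/4})$ by \eqref{e:L1}, so it is $\rmO(t^{-1/4})$ at each such $x$. Also $q_+\lesssim t^{-1/4}$ there, by Lemma~\ref{l:upper}. Since $d_0|\partial_xu|\le|q|=2q_+-q$, we conclude that
\begin{equation}\label{e:avg}
\frac1h\int_t^{t+h}|\partial_xu(s,x)|\rmd s\lesssim t^{-1/4}\qquad\text{for } 0\le x\le t^{1/4}.
\end{equation}
By \eqref{e:holder}, the choice $h=t$ satisfies \eqref{e:window}. This proves (ii).

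Finally, Lemma~\ref{l:upper} and \eqref{e:order} give $-CL/\sqrt t\le k_L(t)-k_-\le M_1/L$ for large $t$. By (ii), $k_L\to k_-$ along a sequence of times. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1} under (A)]
Let $\tilde u$ be the solution with the nondecreasing initial condition $\tilde u_0(x)=\max_{[0,x]}u_0$. Given $t$, let $2\pi n$ be the largest multiple of $2\pi$ strictly below $\tilde u(t,0)$. Lemma~\ref{l:cross}, applied in the quadrant to $w=2\pi n-\tilde u$, gives
\[
\tilde u(t,x)\ge2\pi n\ge\tilde u(t,0)-2\pi\qquad\text{for all } x\geq 0.
\]
By (A), $\tilde u_0-2\pi j\le u_0\le\tilde u_0$ with $j=\lceil M/2\pi\rceil$, and this ordering persists. Hence \eqref{e:order} holds with the constant $2\pi(j+1)\le M+4\pi$.
\end{proof}

Under (B), the initial condition may have arbitrarily long decreasing stretches. We first show that they are invisible on the diffusive scale.

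\begin{lemma}\label{l:self}
Assume (B). As $R\to\infty$,
\[
R^{-1}u(R^2t,Rx)\to S(t,x)=\sqrt t\,\Phi(x/\sqrt t),
\]
locally uniformly in $t,x\ge0$, and with all derivatives locally in $t,x>0$. The profile $\Phi$ depends only on $B$ and $a$. Both $\Phi$ and $\Psi(z)=\frac12(\Phi(z)-z\Phi'(z))$ are positive on $[0,\infty)$.
\end{lemma}
\begin{proof}
The rescaled family is precompact in the stated topologies, by the slope bound, \eqref{e:holder}, and interior estimates. Suppose first that $u_0=ax+\beta$, so that (A) holds. By Theorem~\ref{t:1}(i), every limit $S$ satisfies
\[
\partial_tS=\partial_xB(\partial_xS),\qquad S(0,x)=ax,\qquad |\partial_xS|\le C\min\{1,x/\sqrt t\}.
\]
The energy estimate in Lemma~\ref{l:path} applies to the difference of two such functions, with no boundary term. Thus $S=S_a$ is unique, and it depends continuously on $a$ in $L^2(\rme^{-x}\mathrm dx)$ at each time. General data in (B) lie between $(a\pm\eps)x\pm C_\eps$. Every limit then lies between $S_{a\pm\eps}$ for all small $\eps$, and so equals $S_a$.

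Uniqueness implies self-similarity. Since $\partial_tS=t^{-1/2}\Psi(x/\sqrt t)$, the equation reads $\Psi=B'(\Phi')\Phi''$. Therefore
\[
\Psi'=-\frac z2\Phi''=-\frac{z}{2B'(\Phi')}\Psi,
\]
and $\Psi$ has a constant sign on $[0,\infty)$, which is also the sign of $\Phi''$. It is positive because $\Phi'(0)=0$ and $\Phi(z)/z\to a>0$. Finally, $\Phi\ge\Phi(0)=2\Psi(0)>0$.
\end{proof}

In particular, $y(t)\sim\Phi(0)\sqrt t$. For $d\equiv1$, the function $S$ solves the heat equation on $\R$ with data $a|x|$, so that $\Phi(0)=2a/\sqrt\pi$.

\begin{proposition}\label{p:mono}
Assume (B). For all large $t$, the function $y$ is strictly increasing and
\begin{equation}\label{e:floor}
u(t,x)\ge2\pi\lfloor y(t)/2\pi\rfloor\qquad\text{for } 0\le x\le\sqrt t.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{l:self}, $\frac{\mathrm d}{\mathrm dt}u(t,\sqrt t)=(\frac12\Phi(1)+\rmo(1))t^{-1/2}$. Choose $t_0$ so that this derivative is positive for $t\ge t_0$, and use the corresponding parabolic region. For all $\beta$ above some $\beta_0$, the function $w=e_\beta-u$ is positive on the initial segment of $\gamma$. It decreases strictly along the parabola. Lemma~\ref{l:cross} and continuity in $\beta$ give
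\[
u(t',x)\ge e_\beta(x)\qquad\text{whenever } \beta_0<\beta\le y(t),\quad t'\ge t\geq t_0,\quad x\le\sqrt{t'}.
\]
Taking $\beta\in2\pi\Z$ yields \eqref{e:floor}.

Now take $\beta=y(t)$ and $t'>t$. The difference $u-e_\beta$ is nonnegative in the region after time $t$, and positive on the parabola. If it vanished at $(t',0)$, so would its $x$-derivative, by the boundary condition. The strong maximum principle and Hopf's lemma exclude this. Thus $y(t')>y(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1} under (B)]
By \eqref{e:floor}, Proposition~\ref{p:slope} applies with $M_1=2\pi$.
\end{proof}

\section{Boundary snapping and the universal layer --- proof of Theorem~\ref{t:2}}\label{s:4}
\textbf{Waiting times.}
Assume (B). We call an increase of $y$ by $2\pi$ a \emph{turn}. For large $t$, define the duration $P(t)$ of the turn starting at $t$ by
\[
y(t+P(t))=y(t)+2\pi.
\]
Then $y(\tau_n)=2\pi n$ and $T_n=P(\tau_{n-1})$.

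\begin{proposition}\label{p:P}
The function $P$ is eventually nondecreasing.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{l:cross} in a fixed parabolic region to
\[
w(t,x)=u(t+h,x)-2\pi-u(t,x),\qquad h\gg1.
\]
On the parabola $x=\sqrt t$ we have $\partial_{tt}S+\frac1{2\sqrt t}\partial_{tx}S=-\frac12\Psi(1)t^{-3/2}$. By Lemma~\ref{l:self} and continuity, there is $\Lambda\ge1$ such that, for all large $t$,
\[
\Big(\partial_{tt}u+\frac1{2\sqrt t}\partial_{tx}u\Big)(t+r,\sqrt t)<0\qquad\text{for } 0\le r\le t/\Lambda.
\]
Integrating over $0\le r\le h$ shows that $w(t,\sqrt t)$ decreases for $t\ge\Lambda h$.

On the compact set $\{0\le t\le\Lambda,\ 0\le x\le\sqrt t\}$, the continuous function $S(t+1,x)-S(t,x)$ is positive, because $\Psi>0$. Lemma~\ref{l:self} with $R=\sqrt h$ therefore gives $w\ge c\sqrt h-2\pi>0$ for $t\le\Lambda h$, $x\le\sqrt t$.

So Lemma~\ref{l:cross} applies for all $h$ above some $h_0$. At $x=0$, it says that $h_0<h<P(t)$ implies $h\le P(t')$ for all $t'\ge t$. Hence $P$ is nondecreasing from any time at which it exceeds $h_0$. Such a time exists because $y=\rmO(\sqrt t)$.
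\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}(i)]
Monotonicity follows from Propositions~\ref{p:mono} and~\ref{p:P}. From $y\sim\Phi(0)\sqrt t$ we get $\tau_n\sim An^2$, with $A=(2\pi/\Phi(0))^2$. Since $T_n$ is eventually nondecreasing,
\begin{equation}\label{e:convex}
\frac{\tau_n-\tau_{n-j}}{j}\le T_n\le\frac{\tau_{n+j}-\tau_n}{j}\qquad\text{for large } n \text{ and } 1\le j\le n/2.
\end{equation}
Taking $j=\lfloor\eps n\rfloor$ and letting $n\to\infty$, then $\eps\to0$, gives $T_n\sim2An$.
\end{proof}

\medskip\textbf{The limiting profile.}
Let $\mathcal E(\sigma,\xi)=1-\erf(\xi/\sqrt{4\sigma})$ for $\sigma>0$, and $\mathcal E=0$ for $\sigma\le0$. This is the response of the heat equation to a unit step at the boundary. Superposing steps at all integer times, we define
\begin{align}
u_*(\sigma,\xi)&=2\pi\lim_{N\to\infty}\bigg(\sum_{j\ge-N}\mathcal E(\sigma-j,\xi)-N+\xi\sum_{j=1}^N\frac1{\sqrt{\pi j}}\bigg)\notag\\
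&=2\pi\lceil\sigma\rceil-\int_0^\xi Z(\sigma,\xi')\rmd\xi'.\label{e:ustar}
\end{align}
The two expressions have the same value at $\xi=0$ and the same $\xi$-derivative. The limit is locally uniform, so $\partial_\sigma u_*=\partial_{\xi\xi}u_*$ for $\xi>0$. In \eqref{e:Z}, the Gaussian with $j=0$ has bounded integral in $\xi$, and the remaining terms sum to $\rmO(1+\xi)$. Hence
\begin{equation}\label{e:starbounds}
|u_*-2\pi\sigma|\lesssim1+\xi^2,\qquad |Z(\sigma,\xi)|\lesssim\sigma^{-1/2}\quad\text{for } 0<\sigma\le1,\ 0\le\xi\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:2}(ii)]
Now $f$ vanishes only on $2\pi\Z$. Set
\[
u_n(\sigma,\xi)=u(\tau_n+\sigma T_n,\ell_n\xi)-2\pi n,\qquad y_n(\sigma)=u_n(\sigma,0).
\]

\emph{Step 1: compactness.} We have $\ell_n^2\asymp T_n\asymp\sqrt{\tau_n}$. By Lemma~\ref{l:upper}, Theorem~\ref{t:1}(i), and \eqref{e:floor}, the bounds
\begin{equation}\label{e:nbounds}
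\partial_\xi u_n\le C\xi,\qquad |\partial_\xi u_n|\le C(\xi+1/\xi),\qquad -2\pi\le u_n-y_n\le C\xi^2,\qquad u_n(0,\xi)\ge0
\end{equation}
hold on any bounded set for large $n$, with $C$ independent of the set. The equation is
\[
\partial_\sigma u_n=\frac{B'(\partial_\xi u_n/\ell_n)}{B'(0)}\partial_{\xi\xi}u_n.
\]
Along a subsequence, $u_n$ therefore converges with all derivatives, locally in $\xi>0$, to a solution $u_\infty$ of the heat equation. The increasing functions $y_n$ are locally bounded by part (i). By Helly's theorem we may assume that they converge pointwise to some $y_\infty$.

\emph{Step 2: the boundary value.} By Lemma~\ref{l:upper} and \eqref{e:floor}, condition \eqref{e:window} holds for $t=\tau_{m-1}$, $h=T_m$ and all large $m$. So \eqref{e:avg} gives $\xi_0>0$ such that, for every $\Sigma$ and all large $n$,
\begin{equation}\label{e:trace}
\int_{-\Sigma}^\Sigma|\partial_\xi u_n(\sigma,\xi)|\rmd\sigma\le C_\Sigma\qquad\text{for } 0\le\xi\le\xi_0.
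\end{equation}
At $\xi=0$ the integrand is $\ell_nf(y_n)$. Hence $y_\infty\in2\pi\Z$ almost everywhere. Proposition~\ref{p:P} and part (i) give $P(\tau_n+\sigma T_n)/T_n\to1$, so $y_\infty(\sigma+1)=y_\infty(\sigma)+2\pi$ almost everywhere. Since $y_\infty$ is nondecreasing and $y_\infty(0)=0$,
\[
y_\infty(\sigma)=2\pi\lceil\sigma-\theta\rceil\quad\text{almost everywhere, for some }\theta\in[0,1].
\]

\emph{Step 3: a Liouville argument.} Let $v(\sigma,\xi)=u_\infty(\sigma,\xi)-u_*(\sigma-\theta,\xi)$. By \eqref{e:ustar}--\eqref{e:trace},
\[
|v|\lesssim1+\xi^2,\qquad \int_{-\Sigma}^\Sigma|v(\sigma,\xi)|\rmd\sigma\le C_\Sigma\,\xi\quad\text{for small }\xi.
\]
The second bound shows that the odd extension of $v$ solves the heat equation on $\R^2$ in distributions. Indeed, it suffices to use test functions that are odd in $\xi$, and cutting these off in $|\xi|\le\delta$ produces an error $\rmO(\delta)$. Interior estimates on arbitrarily large cylinders and the first bound now give $\partial_\xi^3v=0$. Since $v$ is odd and solves the heat equation, $v=\eta\xi$ for a constant $\eta$. Thus
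\[
\partial_\xi u_\infty(\sigma,\xi)=\eta-Z(\sigma-\theta,\xi).
\]

\emph{Step 4: $\eta=\theta=0$.} The first bound in \eqref{e:nbounds} gives $\eta\le Z(1,\xi)+C\xi$. Letting $\xi\to0$, we get $\eta\le0$. The last bound in \eqref{e:nbounds} gives
\[
0\le u_\infty(0,\xi)=2\pi\lceil-\theta\rceil+\int_0^\xi\big(\eta-Z(-\theta,\xi')\big)\rmd\xi'.
\]
Letting $\xi\to0$ excludes $\theta=1$. For $\theta<1$, dividing by $\xi$ first gives $\eta\ge Z(1-\theta,0)\ge0$. Hence $\eta=Z(1-\theta,0)=0$, which forces $\theta=0$.

The limit does not depend on the subsequence. So $-\partial_\xi u_n\to Z$, and $y_n\to0$ on $(-1,0]$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}(iii)]
Let $q_n(\sigma,\xi)=-\ell_n\,q(\tau_n+\sigma T_n,\ell_n\xi)/B'(0)$. By (ii), $q_n\to Z$ for $\xi>0$. For $-1\le\sigma_1<\sigma_2\le0$ and $\xi\le1$, the identity \eqref{e:balance} and \eqref{e:nbounds} give
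\[
\int_{\sigma_1}^{\sigma_2}\big(q_n(\sigma,\xi)-q_n(\sigma,0)\big)\rmd\sigma=\rmO(\xi).
\]
Letting $n\to\infty$ and then $\xi\to0$, we find $\int_{\sigma_1}^{\sigma_2}q_n(\sigma,0)\rmd\sigma\to\int_{\sigma_1}^{\sigma_2}Z(\sigma,0)\rmd\sigma$.

On $[-1+\eps,0]$ we have $y_n\to0$ uniformly, so $\ell_nf(y_n)=(1+\rmo(1))q_n(\cdot,0)$. On $[-1,-1+\eps]$ we have $\ell_nf(y_n)\le Cq_n(\cdot,0)$, which contributes $\rmO(\sqrt\eps)$ in the limit. Therefore
\[
\ell_n\int_{-1}^0f(y_n)\rmd\sigma\to\int_0^1Z(\sigma,0)\rmd\sigma=2\sqrt\pi\lim_{N\to\infty}\bigg(2\sqrt N-\sum_{j=1}^N\frac1{\sqrt j}\bigg)=2\sqrt\pi\,|\zeta(\tfrac12)|.
\]
Since $\partial_x\varphi(t,0)=k_-+f(y(t))$, this is the assertion.
\end{proof}

\section{Slow passage and expansions --- proof of Theorem~\ref{t:3}}\label{s:5}
It suffices to treat $u_0=ax$. Any other solution in Theorem~\ref{t:3} lies between two $2\pi\Z$-translates of this one. The difference is then a bounded solution of the heat equation, with slope $\rmO(1/x+1/\sqrt t)$. These errors fit into the remainders in \eqref{e:phase} and \eqref{e:slope}. The hypotheses on $g$ give
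\[
f(r)=br^2+\rmO(|r|^3),\qquad f(r)\ge cr^2\quad\text{for }|r|\le\pi.
\]

\medskip\textbf{An equation on the boundary.}
We use the classical reduction to an Abel equation; see \cite{OH,G}. The Neumann heat kernel gives
\begin{equation}\label{e:neumann}
u(t,x)-ax=\int_0^t\frac{\rme^{-x^2/(4(t-r))}}{\sqrt{\pi(t-r)}}\big(a+f(y(r))\big)\rmd r.
\end{equation}
So $u(h,\cdot)-u_0$ is positive and decreasing in $x$ for every $h>0$. By Lemma~\ref{l:path}, $y$ is nondecreasing on $[0,\infty)$.

Let $(Iv)(t)=\int_0^t(\pi(t-r))^{-1/2}v(r)\rmd r$, so that $I^2$ is ordinary integration. At $x=0$, formula \eqref{e:neumann} reads $y=I(a+f(y))$. Applying $I$ and differentiating gives
\begin{equation}\label{e:abel}
\frac1{\sqrt\pi}\int_0^t\frac{\mathrm dy(r)}{\sqrt{t-r}}=a+f(y(t)),\qquad t>0.
\end{equation}
On an interval where $y$ is constant, the left side would decrease strictly while the right side stays constant. Hence $y$ is strictly increasing. Lemma~\ref{l:cross}, applied in the quadrant to $u(\cdot+h,\cdot)-2\pi-u$, shows that $P$ is nondecreasing on all of $[0,\infty)$. Thus $\tau_n$ is defined for all $n\ge0$, with $\tau_0=0$, and $T_n\asymp n$ by Theorem~\ref{t:2}(i).

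\begin{lemma}\label{l:slow}
For $0\le j<n$ we have $0\le T_n-T_{n-j}\lesssim\sqrt{jn}$.
\end{lemma}
\begin{proof}
We may assume $1\le j\le(n-1)/2$, since $T_n\lesssim n$. The right side of \eqref{e:abel} equals $a$ at both $\tau_{n-1}$ and $\tau_n$. The map $r\mapsto r+P(r)$ takes $[0,\tau_{n-1}]$ onto $[\tau_1,\tau_n]$ and preserves $\mathrm dy$. Subtracting the two identities therefore gives
\[
\int_0^{\tau_{n-1}}\bigg(\frac1{\sqrt{\tau_{n-1}-r}}-\frac1{\sqrt{\tau_{n-1}-r+T_n-P(r)}}\bigg)\mathrm dy(r)=\int_0^{\tau_1}\frac{\mathrm dy(r)}{\sqrt{\tau_n-r}}\lesssim\frac1n.
\]
The integrand is nonnegative. On $[\tau_{n-1-2j},\tau_{n-1-j}]$ we have $P\le T_{n-j}$, and the integrand is at least $\frac12(T_n-T_{n-j})(2jT_n)^{-3/2}$. This interval has $\mathrm dy$-measure $2\pi j$, and the claim follows.
\end{proof}

We now look backwards from $\tau_n$. Write
\[
T=T_n,\qquad\lambda=T^{3/4},\qquad V(\rho)=V_n(\rho)=2\pi n-y(\tau_n-\rho),\qquad F(s)=\int_0^sf(-V(\rho))\rmd\rho,
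\]
with $V=2\pi n$ for $\rho\ge\tau_n$. The function $V$ increases from $V(0)=0$ to $V(T)=2\pi$. Our goal is to expand $F(T)$, the integral of $f(y)$ over the $n$th turn.

\begin{lemma}\label{l:escape}
We have $F(T)\lesssim\sqrt T$, $\int_0^TV\rmd\rho\lesssim\lambda$, and $V(3T/4)\lesssim T^{-1/4}$.
\end{lemma}
\begin{proof}
We may take $n$ large. Let $W(s)=y(\tau_{n-1}+s)-2\pi(n-1)$. Subtracting \eqref{e:abel} at $\tau_{n-1}$ from \eqref{e:abel} at $\tau_{n-1}+s$ gives
\[
IW'=f(W)+E,\qquad E(s)=\frac1{\sqrt\pi}\int_0^\infty\Big(\frac1{\sqrt\rho}-\frac1{\sqrt{\rho+s}}\Big)\mathrm dV_{n-1}(\rho)\geq0.
\]
Hence $F(T)\le\int_0^TIW'\le4\sqrt{\pi T}$.

The range $\rho\le T_{n-1}\le T$ alone gives $E(s)\ge cs/\lambda^2$ for $s\le T$. Since $W=I(f(W)+E)$, we obtain
\[
W(\lambda)\ge c\lambda^{-1/2},\qquad W(s+h)\ge c\sqrt h\,W(s)^2\quad\text{as long as } W(s+h)\le\pi.
\]
So, starting at time $s$, the function $W$ doubles or reaches $\pi$ within time $CW(s)^{-2}$. Summing a geometric series, $W$ reaches $\pi$ by time $C\lambda$.

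It follows that $V\le\pi$, and thus $V^2\lesssim f(-V)$, on $[0,T-C\lambda]$. The Cauchy--Schwarz inequality gives $\int_0^TV\lesssim\lambda+\sqrt{TF(T)}\lesssim\lambda$. The last claim follows because $V$ is increasing.
\end{proof}

From now on $n$ is large. Subtract \eqref{e:abel} at $\tau_n$ from \eqref{e:abel} at $\tau_n-s'$, and integrate over $0\le s'\le s\le T$. This gives
\begin{equation}\label{e:FK}
\sqrt\pi F(s)=\int_0^\infty K(s,\rho)\rmd V(\rho),\qquad K(s,\rho)=2\sqrt\rho-2\sqrt{(\rho-s)_+}-\frac s{\sqrt\rho}.
\end{equation}
For $\rho\ge s$,
\begin{equation}\label{e:K}
K(s,\rho)=\frac{s^2}{\sqrt\rho\,(\sqrt\rho+\sqrt{\rho-s})^2}.
\end{equation}
In the range $\rho\ge T/2$, we can replace $V$ by an equally spaced staircase.

\begin{lemma}\label{l:far}
For $0<s\le T/4$ and for $s=T$,
\[
\int_{T/2}^\infty K(s,\rho)\rmd V(\rho)=2\pi\sum_{j=1}^\infty K(s,jT)+\rmO(s^2T^{-7/4}).
\]
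\end{lemma}
\begin{proof}
Let $\rho_j=\tau_n-\tau_{n-j}$ for $0\le j\le n$. Then $\rho_j\asymp jT$, and $|\rho_j-jT|\lesssim j^{3/2}\sqrt T$ by Lemma~\ref{l:slow}. For $\rho\ge T/2$ we have $|K|\lesssim s^2\rho^{-3/2}$ and $|\partial_\rho K|\lesssim s^2\rho^{-5/2}$. The only exception is the range $s=T<\rho<5T/4$, where the second bound becomes $|\partial_\rho K|\lesssim(\rho-T)^{-1/2}$.

For $2\le j\le n$, integration by parts gives
\[
\int_{\rho_{j-1}}^{\rho_j}K\rmd V-2\pi K(s,\rho_j)=-\int_{\rho_{j-1}}^{\rho_j}\partial_\rho K(s,\rho)\,V_{n-j+1}(\rho-\rho_{j-1})\rmd\rho.
\]
For $j=1$, the same formula holds on $[T/2,T]$ with the additional term $-K(s,T/2)V(T/2)=\rmO(s^2T^{-7/4})$. By Lemma~\ref{l:escape}, the right sides contribute $\rmO\big(\sum_js^2(jT)^{-5/2}\lambda\big)=\rmO(s^2T^{-7/4})$ outside the exceptional range. In that range $V_{n-1}(\rho-T)\lesssim T^{-1/4}$, so it contributes $\rmO(T^{1/4})=\rmO(s^2T^{-7/4})$.

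Finally, $\rho_1=T$, and replacing $\rho_j$ by $jT$ for $2\le j\le n$ costs
\[
\rmO\bigg(\sum_{j\le n}s^2(jT)^{-5/2}j^{3/2}\sqrt T\bigg)=\rmO(s^2T^{-2}\log T).
\]
The terms with $j>n$ sum to $\rmO(s^2T^{-2})$.
\end{proof}

\medskip\textbf{The approach to the saddle-node.}
The most recent part of the turn enters \eqref{e:FK} through
\[
J(s)=\int_0^s\rho^{-1/2}\rmd V(\rho).
\]
We show that $V$ behaves like a square root between the scales $\lambda$ and $T$. This produces the logarithm.

\begin{lemma}\label{l:log}
With $\nu=\big(\sqrt\pi\,\zeta(\frac32)/b\big)^{1/2}$,
\[
J(T/2)=\frac{\nu\log T}{8\lambda}+\rmO(1/\lambda).
\]
\end{lemma}
\begin{proof}
Let $\lambda\le s\le T/4$, so that $T^{-1/4}\le s/T$. By \eqref{e:K}, $K(s,jT)=\frac14s^2(jT)^{-3/2}(1+\rmO(s/T))$. So \eqref{e:FK} and Lemma~\ref{l:far} give
\begin{equation}\label{e:key}
\sqrt\pi F(s)+sJ(s)=\frac{\pi\zeta(\frac32)}2\,\frac{s^2}{\lambda^2}\big(1+\rmO(s/T)\big)+Q(s),
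\end{equation}
where $Q(s)=\int_0^s2\sqrt\rho\rmd V+\int_s^{T/2}K\rmd V$. Set
\[
N=\max_{\lambda\le\rho\le T/2}\frac{\lambda V(\rho)}{\sqrt\rho}.
\]
By \eqref{e:K} and integration by parts,
\[
0\le Q(s)\le2\sqrt s\,V(s)+s^2\int_s^{T/2}\rho^{-3/2}\rmd V\lesssim Ns/\lambda.
\]

We first bound $N$. For $\lambda\le s\le T/8$, monotonicity of $V$, the inequality $J\geq0$, and \eqref{e:key} yield
\[
sV(s)^2\lesssim F(2s)\lesssim s^2/\lambda^2+Ns/\lambda.
\]
Thus $\lambda^2V(s)^2/s\lesssim1+N$ in this range. For $T/8\le s\le T/2$, the same quantity is bounded by Lemma~\ref{l:escape}. Hence $N^2\lesssim1+N$, and $N\lesssim1$.

Now \eqref{e:key} at $s=\lambda$ gives $J(\lambda)\lesssim1/\lambda$. Integrating by parts,
\begin{equation}\label{e:J}
J(s)=\frac12\int_\lambda^s\rho^{-3/2}V(\rho)\rmd\rho+\rmO(1/\lambda)\qquad\text{for }\lambda\le s\le T/2.
\end{equation}
In particular, $J(s)\lesssim\lambda^{-1}(1+\log(s/\lambda))$. Insert this into \eqref{e:key}, and use $f(-V)=bV^2(1+\rmO(T^{-1/4}))$ on $[0,T/2]$. We obtain
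\[
\int_0^sV^2\rmd\rho=\frac{\nu^2s^2}{2\lambda^2}\big(1+\rmO(\delta(s))\big),\qquad \delta(s)=\frac sT+\sqrt{\frac\lambda s},\qquad\lambda\le s\le\frac T4.
\]
The left side is convex in $s$. Its derivative therefore lies between the difference quotients with steps $\pm\frac14s\sqrt{\delta(s)}$, which gives
\[
V(s)=\frac{\nu\sqrt s}\lambda\Big(1+\rmO\big(\sqrt{\delta(s)}\big)\Big)\qquad\text{for } 2\lambda\le s\le T/8.
\]
We substitute this into \eqref{e:J}. The error is $\rmO(1/\lambda)$, because $\int_\lambda^T\sqrt{\delta(s)}\,s^{-1}\rmd s\lesssim1$. The intervals $[\lambda,2\lambda]$ and $[T/8,T/2]$ also contribute $\rmO(1/\lambda)$, because $N\lesssim1$. Hence $J(T/2)=\frac{\nu}{2\lambda}\log(T/\lambda)+\rmO(1/\lambda)$, and $T/\lambda=T^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
\emph{Step 1: one turn.} Take $s=T$ in \eqref{e:FK}. By Lemma~\ref{l:escape}, the range $\rho\le T/2$ contributes $-TJ(T/2)+\rmO(T^{1/4})$. In Lemma~\ref{l:far}, the partial sums
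\[
\sum_{j=1}^mK(T,jT)=\sqrt T\bigg(2\sqrt m-\sum_{j=1}^mj^{-1/2}\bigg)
\]
converge to $|\zeta(\frac12)|\sqrt T$. With Lemma~\ref{l:log}, we find
\begin{equation}\label{e:turn}
\frac{F(T)}T=2\sqrt\pi\,|\zeta(\tfrac12)|\,T^{-1/2}-\frac\nu{8\sqrt\pi}\,T^{-3/4}\log T+\rmO(T^{-3/4}).
\end{equation}

\emph{Step 2: averaging.} Let $\bar f(t)$ be the mean of $f(y)$ over the interval $(\tau_{n-1},\tau_n]$ containing $t$. Set $G(t)=\int_0^t(f(y)-\bar f)$. Then $G$ vanishes at every $\tau_n$. By Lemma~\ref{l:escape}, $\bar f\lesssim(1+t)^{-1/4}$ and $|G|\lesssim(1+t)^{1/4}$.

We claim that $IG'(\tau_n)=\rmO(1)$. On $[0,\tau_{n-1}]$, integration by parts bounds the contribution by $C\tau_n^{1/4}T^{-1/2}\lesssim1$. On the last turn, $\bar f\lesssim T^{-1/2}$ contributes $\rmO(1)$. The term $f(y)$ contributes $\rmO(F(T)/\sqrt T)=\rmO(1)$ on the first half of that turn. On the second half, $f(y)\lesssim V^2\lesssim T^{-1/2}$, which again contributes $\rmO(1)$. This proves the claim, and $y=I(a+f(y))$ becomes
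\begin{equation}\label{e:avgabel}
2\pi n=\frac{2a}{\sqrt\pi}\sqrt{\tau_n}+I\bar f(\tau_n)+\rmO(1).
\end{equation}

\emph{Step 3: the phase.} Since $I\bar f\lesssim t^{1/4}$, equation \eqref{e:avgabel} gives $\tau_n=\pi^3n^2/a^2+\rmO(n^{3/2})$. Then \eqref{e:convex} with $j=\lfloor n^{3/4}\rfloor$ gives $T_n=2\pi^3n/a^2+\rmO(n^{3/4})$. For $t$ in the $n$th turn, this means
\[
T_n=\frac{2\pi^{3/2}}a\sqrt t\,\big(1+\rmO(t^{-1/8})\big).
\]
Substituting into \eqref{e:turn}, we get
\begin{equation}\label{e:fbar}
\bar f(t)=\kappa_1t^{-1/4}-\kappa_2t^{-3/8}\log t+\rmO(t^{-3/8})\qquad\text{for } t\ge2.
\end{equation}
On $(0,2)$ the remainder is integrable, and it contributes $\rmO(t^{-1/2})$ to $I\bar f$. We now use
\[
I(t^{-p})=\frac{\Gamma(1-p)}{\Gamma(\frac32-p)}\,t^{1/2-p},\qquad I(t^{-p}\log t)=I(t^{-p})\log t+\rmO(t^{1/2-p}).
\]
With \eqref{e:avgabel}, these give \eqref{e:phase} at $t=\tau_n$. Both $y$ and the explicit terms in \eqref{e:phase} vary by $\rmO(1)$ during a turn, so the expansion holds for all large $t$.

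\emph{Step 4: the slope.} The function $-\partial_xu$ is the bounded solution of the heat equation with initial value $-a$ and boundary value $f(y)$. With $\Pi(s,x)=x(4\pi s^3)^{-1/2}\rme^{-x^2/(4s)}$, we therefore have
\[
\partial_x\varphi(t,x)=k_--a\erf\Big(\frac x{2\sqrt t}\Big)+\int_0^t\Pi(t-r,x)\big(\bar f(r)+G'(r)\big)\rmd r.
\]
Since $\int_0^\infty|\partial_s\Pi|\rmd s=Cx^{-2}$, integration by parts bounds the contribution of $G'$ by $Ct^{1/4}x^{-2}$. This is $\rmO(t^{-1/2})$ for $x\ge t^{3/8}$.

For the contribution of $\bar f$, insert \eqref{e:fbar} and write $\log r=\log t+\log(r/t)$. This yields the two terms with $H_p$ in \eqref{e:slope}. The kernel $\Pi(\cdot,x)$ has mass one, and $\Pi(s,x)\le C/s$. Splitting the integral at $r=t/2$ thus shows that all remaining terms are $\rmO(t^{-3/8})$, uniformly in $x$.
\end{proof}

\section{Discussion and outlook}\label{s:6}
Selection of the marginal wavenumber follows from an ordering property: the solution eventually crosses each marginal equilibrium only once. The rate $t^{-1/4}$ reflects the distance that a phase jump diffuses before the next one occurs. To this order, and when the marginal phase is unique, the boundary acts only through $k_-$. The curvature of $g$ first appears in the logarithmic term. Several questions remain.

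\medskip\textbf{The next coefficient.}
We have not identified the term of order $t^{1/8}$ in \eqref{e:phase}. We expect it to involve the blow-up time for the heat equation with Riccati flux that appears formally in \cite{G}.

\medskip\textbf{Degenerate and multiple minima.}
Theorem~\ref{t:2} allows a degenerate minimum of $g$, but Lemma~\ref{l:log} does not. If $g$ has several global minima per period, Theorems~\ref{t:1} and~\ref{t:2}(i) still apply. Each turn should then split into smaller jumps, whose spacing remains to be determined.

\medskip\textbf{Beyond phase diffusion.}
Our proofs use comparison and sign changes, and they do not cover the Swift-Hohenberg equation. The limit $Z$ is nevertheless independent of $d$, $g$, and $\varphi_0$. This suggests that the relation in Theorem~\ref{t:2}(iii) between waiting time and excess wavenumber also holds for that equation.

\end{document}
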